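\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Neff{N_{\rm eff}}
\def\MeV{\,{\rm MeV}}
\def\GeV{\,{\rm GeV}}
\def\feq{f_{\rm eq}}

\title{\sffamily\bfseries The Cosmology of Sub-MeV Dark Matter\\ without a Simplified Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Green and Rajendran showed, in a model with one weakly coupled mediator, that sub-MeV dark matter with a large nuclear cross-section must be accompanied by dark radiation. We extend this connection to dark sectors with any number of mediators, with resonances, or with strong coupling. Analyticity and unitarity give $\sigma_n\lesssim G^2/m_\chi^2$, where $G$ is an inclusive coupling that also controls the production of dark states. A solvable model comes within a factor $\pi/4$ of this bound. For the scalar gluon portal, we bound the production rate from below and find $\Delta\Neff\geq0.15\,(1-e^{-\sigma_n/\sigma_\star})$ if the universe reheated to 100~MeV, with $\sigma_\star\approx10^{-35}\,{\rm cm}^2\,({\rm MeV}/m_\chi)^2$. Without dark radiation, the entropy of the dark matter limits the cross-section to about $10^{-41}\,{\rm cm}^2\,({\rm MeV}/m_\chi)^3$ for reheating at 100~GeV. At $m_\chi=100$~keV, our limits are four to nine orders of magnitude below the existing mediator-independent limits from structure formation. They assume that the dark plasma does not screen the portal or return its heat, and they weaken by a known factor for each stable mediator below $2m_\chi$.
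\end{abstract}

\section{Introduction}

Detectors with very low thresholds aim to observe dark matter lighter than an MeV through its collisions with nuclei. The interaction responsible for such collisions was also active in the early universe, where there is little room for new light particles. Green and Rajendran~\cite{GR} made this tension quantitative for a scalar mediator with nucleon coupling $g_N$. In their model, cross-sections far above the neutrino floor require the supernova trapping window, $g_N>3\times10^{-7}$. The mediator is then thermalized above the QCD transition and leaves behind $\Delta\Neff=0.09$.

Later work has sharpened this picture in two limits. For a single mediator, Knapen, Lin and Zurek~\cite{KLZ} pointed out that pions extend the period of equilibrium, and estimated $\Delta\Neff\approx4/7$. The largest cross-sections in one-mediator models were explored further in~\cite{Elor,Bhattiprolu,Avis}. For contact interactions, nucleosynthesis, freeze-in and kaon decays exclude $\sigma_n\gtrsim10^{-36}\,{\rm cm}^2$~\cite{CDW,CDG}, and SN1987A excludes a band of much smaller values~\cite{Newstead}. All of these results use a specific propagator to relate scattering at zero momentum transfer to production at timelike momentum. The limits that need no propagator come from structure formation, and are of order $10^{-29}\,{\rm cm}^2$ near 100~keV~\cite{Rogers}. One could therefore hope that a richer dark sector scatters strongly while being produced weakly.

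In this paper, we limit how far that is possible. Scattering and pair production are described by one analytic form factor, which cannot be large at the origin and small along its cut. This gives a lower bound on the spectral weight of the portal in terms of the cross-section. The same spectral weight sets the rate at which the Standard Model heats the dark sector. The heat must end up either in dark radiation or in the dark matter, and both are measured.

The dispersive method is borrowed from the theory of meson form factors~\cite{Okubo,BGL}. Analyticity has recently been used to bound dark matter self-interactions~\cite{Chen}, and spectral densities are a standard way to describe inclusive dark sector production~\cite{Contino}. To our knowledge, the resulting bound on direct detection is new, as is the pion bremsstrahlung rate with which we apply it.

Section~\ref{sec:disp} states the dispersive bound and shows that it is nearly saturated. Section~\ref{sec:heat} derives lower bounds on the energy and entropy of the dark sector. Section~\ref{sec:dd} combines the two and compares with earlier limits. Three appendices contain the calculations: the dispersive bound is proved in Appendix~\ref{app:disp}, and the production rates from pions and gluons are bounded in Appendices~\ref{app:pion} and~\ref{app:gluon}.

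\section{Requirements for a Large Cross-Section}
\label{sec:disp}

\subsection{A General Portal}

We couple a Hermitian scalar operator $\Phi$ of the dark sector to gluons,
\beq\label{eq:portal}
{\cal L}\supset-\Phi\,{\cal O}\ ,\qquad {\cal O}=-\frac{1}{m_G}\,\frac{9\alpha_s}{8\pi}\,G^a_{\mu\nu}G^{a\mu\nu}\ .
\eeq
This is the benchmark portal of~\cite{KLZ,Bhattiprolu,CDW}. With $m_G=847\MeV$~\cite{CDW}, it reduces to $-\Phi\bar NN$ for nucleons. A single mediator corresponds to $\Phi=g_N\phi$, and a contact interaction to $\Phi\propto\chi^2$ or $\bar\chi\chi$. We work at leading order in the portal, but make no expansion in the couplings of the dark sector in this section.

Let the dark matter $\chi$ have mass $m_\chi\leq1\MeV$ and $g_\chi$ states, with $g_\chi=1,2,2,4$ for a real scalar, complex scalar, Majorana fermion or Dirac fermion. Its form factor is $\langle\chi(p')|\Phi|\chi(p)\rangle=F(t)$ for a scalar, and $F(t)\,\bar u'u/2m_\chi$ for a fermion. Neglecting $m_\chi/m_N$, the spin-independent cross-section at zero momentum transfer is
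\beq\label{eq:sigma}
\sigma_n=\frac{|F(0)|^2}{4\pi}\ .
\eeq
Production is controlled by the K\"all\'en--Lehmann density $\varrho(M^2)\geq0$ of $\Phi$. We define the inclusive coupling
\beq
G^2\equiv\int_0^{M_0^2}dM^2\,\varrho(M^2)\ ,
\eeq
with $M_0=30\MeV$ unless stated otherwise. For one light mediator $\varrho=g_N^2\delta(M^2-m_\phi^2)$, so that $G=g_N$.

\subsection{The Dispersive Bound}

We make two assumptions.
\begin{itemize}
\item[(A1)] $F(t)$ is polynomially bounded, and analytic apart from a cut at $t\geq4m_\chi^2$ and finitely many simple poles at $0<m_i^2<4m_\chi^2$. It is continuous up to the cut.
\item[(A2)] The portal is not strong at the GeV scale: $\int_{M_0^2}^\infty dM^2\,\varrho\,(1+M^2/\Lambda^2)^{-5}\leq1$, with $\Lambda=1\GeV$.
\end{itemize}
Assumption (A1) is the usual analytic structure when $\chi$ is the lightest dark particle, since there are then no lower cuts or anomalous thresholds. Lighter species are allowed if their loops contribute negligibly to $F$, as for the feebly coupled dark radiation of~\cite{GR}. Assumption (A2) only excludes effective nucleon couplings of order one and extremely rapid growth of $\varrho$.

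Under these assumptions, we prove in Appendix~\ref{app:disp} that
\beq\label{eq:main}
\boxed{\ \sigma_n\leq\frac{R}{g_\chi B^2}\,\frac{G^2}{m_\chi^2}\ }
\eeq
where
\beq\label{eq:RB}
B=\prod_i\frac{1-b_i}{1+b_i}\ ,\qquad
R=\frac{G^{-2\epsilon}\,e^{20m_\chi/\Lambda}}{\epsilon^{\epsilon}(1-\epsilon)^{1-\epsilon}}\ ,\qquad
\epsilon=\frac2\pi\arcsin\frac{2m_\chi}{M_0}\ ,
\eeq
and $b_i=(1-m_i^2/4m_\chi^2)^{1/2}$. If there is no pole below threshold, $B=1$. Mediators heavier than $2m_\chi$ do not appear in the bound, whatever their number or width.

The factor $R$ accounts for our ignorance of the spectrum above $M_0$. For $G^2>10^{-17}$, it is below $1.25$ at $m_\chi=100$~keV and below $7$ at 1~MeV. The product $RG^2$ increases with $G$, so any upper limit on $G$ may be inserted in~(\ref{eq:main}). We have not used self-interaction limits, and the bound therefore also covers sub-components of the dark matter.

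\subsection{A Solvable Example}

The bound is close to the best possible. Take the model of~\cite{GR} with $N$ copies of the dark matter, ${\cal L}\supset-\frac12\kappa\phi\chi_a\chi_a$ and $\Phi=g_N\phi$, so that $g_\chi=N$. As in that model, we ignore the runaway of the potential at large field. For large $N$ at fixed $c=N\kappa^2/32\pi^2$, the bubble sum is exact and gives
\beq
F=-\frac{g_N\kappa}{D}\ ,\qquad D(t)=\mu^2-t+c\int_0^1dx\,\ln\left[1-x(1-x)\frac{t}{m_\chi^2}\right] .
\eeq
Since $D\to-t$ at infinity, the total spectral weight is $g_N^2$. Below threshold $D$ is decreasing, and $D(4m_\chi^2)=\mu^2-4m_\chi^2-2c$, so there is no pole when this quantity is positive. Taking $\mu^2=8m_\chi^2$ and $c\to2m_\chi^2$ from below, Equation~(\ref{eq:sigma}) gives
\beq
\sigma_n=\frac{8\pi c\,g_N^2}{N\mu^4}\ \to\ \frac\pi4\,\frac{g_N^2}{Nm_\chi^2}\ .
\eeq
The numerical coefficient in~(\ref{eq:main}) thus cannot be lowered by more than 22\%. The mediator here is a broad resonance near threshold, which neither a contact operator nor tree-level exchange describes.

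\vskip8pt
\noindent{\it Summary:} A cross-section $\sigma_n$ requires an inclusive coupling $G^2\geq g_\chi B^2m_\chi^2\sigma_n/R$, however the dark sector generates it.

\section{Heating the Dark Sector}
\label{sec:heat}

\subsection{Energy Transfer}

Let $\Gamma(\omega,k)$ be the relaxation rate in the Standard Model plasma of a scalar with unit coupling to ${\cal O}$ and mass $M^2=\omega^2-k^2$. At second order in the portal, the power delivered to the dark sector per unit volume is~\cite{Weldon}
\beq\label{eq:Q}
Q=\int\frac{d^3k}{(2\pi)^3}\int dM^2\,\varrho_T\;\omega\,\Gamma\,\big[\feq(\omega)-f\big]\ .
\eeq
Here $\feq=(e^{\omega/T}-1)^{-1}$, while $\varrho_T$ and $f$ are the spectral density and occupation number of the modes of $\Phi$ in the dark plasma. For narrow mediators, this is the energy moment of the Boltzmann equation. We write $\langle\cdots\rangle$ for the average over $0\leq M\leq M_0$ with weight $\varrho_T$, and define $E=\int\frac{d^3k}{(2\pi)^3}\langle\omega f\rangle$. The energy and entropy densities of the dark sector are $\rho_D$ and $s_D$.

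In place of a model of the dark sector, we assume the following.
\begin{itemize}
\item[(C1)] The universe is dominated by Standard Model radiation below a temperature $T_R$, with no later release of entropy. The dark pressure is at most $\rho_D/3$, and the parameters of the dark sector do not change with time.
\item[(C2)] Heat flows in one direction. While the portal is active $f\leq\feq$, and no energy is returned afterwards.
\item[(C3)] The dark plasma does not screen the portal: $\int_0^{M_0^2}dM^2\varrho_T\geq G^2$.
\item[(C4)] The modes of $\Phi$ hold no more than the dark sector does: $E\leq\rho_D$ and $E\leq Ts_D$.
\end{itemize}
For $\Phi=\sum_ig_i\phi_i$, the canonical commutators fix the total spectral weight in any state. Condition (C3) then says that thermal masses and widths are small compared to $M_0$. If only a fraction $\xi$ of the weight survives, all our cosmological limits on $G^2$ are divided by $\xi$.

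Condition (C4) holds for any set of mediators obeying kinetic theory and (C2). In that case $E$ is a weighted average of their energy densities, and the entropy of each mode is at least $f\ln(1+1/f)\geq f\omega/T$. Conditions (C2) and (C4) also hold for any dark sector in internal equilibrium at $T_D\leq T$ with at least one relativistic species, since then $E\leq\pi^2T_D^4/30$.

By (C2), the integrand of~(\ref{eq:Q}) is non-negative. We may therefore drop all modes outside $0\leq M\leq M_0$ and replace $\Gamma$ by any smaller rate $\Gamma_0\geq0$. Suppose that
\beq\label{eq:minor}
\Gamma_0\leq\gamma(T)\ ,\qquad\int\frac{d^3k}{(2\pi)^3}\,\langle\omega\Gamma_0\feq\rangle\geq\eta\,\gamma(T)\,\rho_1\ ,\qquad\rho_1\equiv\frac{\pi^2T^4}{30}\ .
\eeq
Then (C3) gives
\beq\label{eq:Qbound}
Q\geq G^2\gamma\,(\eta\rho_1-E)\ .
\eeq
This includes reabsorption and does not assume that the dark sector reaches equilibrium.

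We construct two such rates. In terms of $\tau\equiv G^2\int\gamma\,dt$, they give:
\begin{itemize}
\item {\bf Pions} (Appendix~\ref{app:pion}). For $T_R\geq100\MeV$, the process $\pi\pi\leftrightarrow\pi\pi\Phi$ between 100 and 60~MeV yields
\beq\label{eq:taupi}
\eta=\tfrac12\ ,\qquad\tau\geq\left(\frac{G}{1.5\times10^{-7}}\right)^2 .
\eeq
\item {\bf Gluons} (Appendix~\ref{app:gluon}). For $T_R$ well above the QCD scale and $M_0=T_R/20$, the process $gg\leftrightarrow g\Phi$ yields
\beq\label{eq:taug}
\eta=0.92\ ,\qquad\tau\geq1.5\times10^{17}\,G^2\left(\frac{\alpha_s}{0.09}\right)^3\frac{T_R}{100\GeV}\ .
\eeq
\end{itemize}
These are inequalities at leading order in chiral perturbation theory and in $\alpha_s$, respectively.

\subsection{Dark Radiation}

Let $g_s$ count the entropy degrees of freedom of the Standard Model, and define
\beq
{\cal N}={\cal N}_1\frac{\rho_D}{\rho_1}\ ,\qquad{\cal N}_1=\frac47\left(\frac{10.75}{g_s(T)}\right)^{4/3} .
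\eeq
This quantity is proportional to $\rho_D/s_{\rm SM}^{4/3}$, and at late times it equals $\Delta\Neff$ if the energy is carried by radiation. By (C1), $\dot\rho_D\geq-4H\rho_D+Q$ and $\dot s_{\rm SM}=-3Hs_{\rm SM}-Q/T$. Hence ${\cal N}$ never decreases, and~(\ref{eq:Qbound}) with (C4) gives
\beq
\dot{\cal N}\geq{\cal N}_1\frac{Q}{\rho_1}\geq G^2\gamma\,(\eta{\cal N}_1-{\cal N})\ .
\eeq
Below 100~MeV we have $g_s\leq17.3$~\cite{Borsanyi}, so ${\cal N}_1>0.30$. Integrating with~(\ref{eq:taupi}),
\beq\label{eq:Neff}
\Delta\Neff\geq0.15\left[1-e^{-(G/1.5\times10^{-7})^2}\right] .
\eeq
Decays, annihilations and additional light species within the dark sector cannot lower this value.

The plateau at $0.15$ reflects our choice of $\Gamma_0$. Replacing $\Gamma_0$ by $\min(\Gamma_0,\Gamma_c)$ with a small cap $\Gamma_c$ takes $\eta\to1$, so the bound rises to $0.30$ at large $G$.

\subsection{Dark Matter Abundance}

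Now suppose there is no dark radiation, and that $\chi$ is the only dark particle that survives. Counting the particles produced is not enough, because number-changing reactions may be fast. We follow the entropy instead, as in~\cite{Carlson}.

The Standard Model loses entropy at the rate $Q/T$, so the dark sector gains at least as much. For $Y=s_D/s_{\rm SM}$, Equation~(\ref{eq:Qbound}) and (C4) give
\beq\label{eq:Y}
\dot Y\geq\frac{Q}{Ts_{\rm SM}}\geq G^2\gamma\left(\frac{3\eta}{4g_s}-Y\right)\qquad\Longrightarrow\qquad Y\geq Y_\star\,(1-e^{-\tau})\ ,
\eeq
where $Y_\star=0.021$ for pions and $Y_\star=0.0064$ for gluons ($g_s\leq106.75$).

Dark matter can store very little entropy. At $T=1$~eV, where $s_{\rm SM}=1.7\,{\rm eV}^3$, its observed abundance requires $n_\chi\leq\bar n\equiv(0.44\,{\rm eV}/m_\chi)\,s_{\rm SM}$. It must also be non-relativistic, with mean square momentum below $m_\chi^2$. The Maxwell distribution maximizes the entropy under these conditions, so
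\beq
s_D\leq\bar n\left\{\frac52+\ln\left[\frac{g_\chi}{\bar n}\left(\frac{m_\chi^2}{6\pi}\right)^{3/2}\right]\right\}\leq56\,\bar n
\eeq
for $m_\chi\leq1\MeV$ and $g_\chi\leq4$. Therefore $Y\leq25\,{\rm eV}/m_\chi$, and
\beq\label{eq:taumax}
\tau\leq-\ln\left(1-\frac{25\,{\rm eV}}{m_\chi Y_\star}\right) .
\eeq

\section{Implications for Direct Detection}
\label{sec:dd}

Combining~(\ref{eq:main}) with~(\ref{eq:Neff}) gives our generalization of the prediction of~\cite{GR}:
\beq\label{eq:result}
\boxed{\ \Delta\Neff\geq0.15\left(1-e^{-\sigma_n/\sigma_\star}\right) ,\qquad\sigma_\star=8.8\times10^{-36}\,{\rm cm}^2\;\frac{R}{g_\chi B^2}\left(\frac{\rm MeV}{m_\chi}\right)^2\ }
\eeq
Three observations now limit $G$, and hence the cross-section. The results are collected in Table~\ref{tab:limits}.
\begin{itemize}
\item {\bf Dark radiation.} Primordial abundances, the CMB and baryon acoustic oscillations give $\Delta\Neff<0.107$ at 95\% confidence for free-streaming radiation~\cite{GH}. Equation~(\ref{eq:Neff}) then requires $G<1.7\times10^{-7}$.

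\item {\bf Dark matter abundance.} Without dark radiation, Equation~(\ref{eq:taumax}) applies. For $m_\chi\gtrsim100$~keV it gives $G^2<2.7\times10^{-17}\,({\rm MeV}/m_\chi)$ from pions. From gluons, with $\alpha_s=0.09$, it gives
\beq\label{eq:gapped}
\sigma_n<\frac{1.1\times10^{-41}\,{\rm cm}^2}{g_\chi}\left(\frac{\rm MeV}{m_\chi}\right)^3\frac{100\GeV}{T_R}\ .
\eeq
A larger cross-section would imply a further light dark species, or a failure of one of our assumptions.

\item {\bf Kaon decays.} This limit needs none of (C1)--(C4), provided the dark states are invisible. In our normalization, the leading-order amplitude of~\cite{CDW} for $K^+\to\pi^+\Phi$ is $\sqrt2\,G_FV_{ud}V_{us}^*\,g_8f_\pi^2(m_K^2+m_\pi^2-M^2)/m_G$, with $g_8=5.0$. Integrating over $\varrho$ gives a branching ratio of at least $1.5\,G^2$. The limit of $10^{-10}$ adopted in~\cite{CDW} then requires $G<8.2\times10^{-6}$.
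\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{llccc}
\toprule
Observation & Reheating & $m_\chi=10$ keV & 100 keV & 1 MeV\\
\midrule
Kaon decays & any & $2.7\times10^{-28}$ & $3.0\times10^{-30}$ & $8.6\times10^{-32}$\\
$\Delta\Neff<0.107$ & $T_R\geq100$ MeV & $1.2\times10^{-31}$ & $1.4\times10^{-33}$ & $5.2\times10^{-35}$\\
Abundance & $T_R\geq100$ MeV & $1.2\times10^{-32}$ & $1.3\times10^{-35}$ & $6.5\times10^{-38}$\\
Abundance & $T_R\geq100$ GeV & $1.3\times10^{-35}$ & $1.1\times10^{-38}$ & $1.1\times10^{-41}$\\
\bottomrule
\end{tabular}
\caption{Upper limits on $g_\chi B^2\sigma_n$ in cm$^2$, including the factor $R$. For a real scalar with no mediator below $2m_\chi$, these are limits on $\sigma_n$ itself. The last two rows assume that $\chi$ is the only surviving dark particle.}
\label{tab:limits}
\end{table}

At 100~keV, the three cosmological limits lie about four, six and nine orders of magnitude below the limit from structure formation~\cite{Rogers}, which assumes neither a portal nor a reheat temperature. The limits of~\cite{KLZ,Avis,CDW,CDG,Newstead} can be much stronger than ours within the models they treat. This is expected, since our limits must also allow for dark sectors like the solvable example of Section~\ref{sec:disp}. The gain is that additional mediators above threshold, interference among them, and strong dynamics at the MeV scale cannot evade Table~\ref{tab:limits}.

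It is useful to return to the model of~\cite{GR}, with its nucleon coupling generated by~(\ref{eq:portal}). Its large cross-sections occur for $m_\phi<2m_\chi$, where $B$ can be small. In that model, however, $G\geq g_N$ and we can use~(\ref{eq:Neff}) directly. Their window $g_N>3\times10^{-7}$ has $\tau>4$ and so predicts $\Delta\Neff>0.14$, which is excluded. The importance of pions for this window was first recognized in~\cite{KLZ}, whose estimate of the equilibrium condition extends to smaller couplings when $T_R$ is high. Our version is a lower bound that includes reabsorption, allows $\phi$ to decay to any dark radiation, and needs only $T_R\geq100\MeV$.

The main theoretical uncertainty is the truncation of the production rates. The pion calculation uses $\pi\pi$ energies up to 690~MeV, where higher chiral orders can change the rate by an amount of order one. We have not bounded these corrections. The limits on $G^2$ scale inversely with the rate, and the exclusion of the trapping window survives a reduction by a factor of three. In the other direction, we have discarded all higher-energy collisions and all hadrons other than pions.

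\section{Conclusions}

The link between a large sub-MeV cross-section and dark radiation does not rest on a simplified model. Analyticity and unitarity force a dark sector that scatters at the level $\sigma_n$ to carry a spectral weight of order $m_\chi^2\sigma_n$, with a coefficient that is optimal to within 22\%. That weight heats the dark sector at a rate we can bound from below. The heat appears either as dark radiation, Equation~(\ref{eq:result}), or as too much dark matter, Equation~(\ref{eq:gapped}).

The assumptions show where larger signals could still arise. The dispersive bound weakens if there are light poles, and it does not cover strongly coupled states lighter than $\chi$. The cosmological bounds do not cover reheating below 100~MeV, a late dark phase transition~\cite{Elor}, or decays back to the Standard Model. For these histories, the kaon limit still applies. Finally, only the rates are specific to the gluon portal. Equation~(\ref{eq:main}) holds for any scalar portal, including one to electrons, and any inclusive limit on dark states below $M_0$ can be inserted into it.

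\appendix

\section{Analyticity of the Form Factor}
\label{app:disp}

In this appendix we prove~(\ref{eq:main}). We write $m=m_\chi$, and parametrize the cut by $M^2=4m^2(1+y^2)$ with $y>0$. The velocity of a dark matter pair is then $\beta=y/\sqrt{1+y^2}$.

The spectral density is a sum of positive terms,
\beq
2\pi\varrho(P^2)=\sum_X(2\pi)^4\delta^4(P-P_X)\,|\langle X|\Phi|0\rangle|^2\ .
\eeq
Keeping only dark matter pairs, whose phase space is $\beta/8\pi$, gives $\varrho\geq g_\chi\beta|F|^2/32\pi^2$ for scalars. For fermions, the spin sum $\sum|\bar uv|^2=2M^2\beta^2$ gives $\varrho\geq g_\chi\beta y^2|F|^2/32\pi^2$. A pseudoscalar form factor would only add to this. With $p=1$ for scalars and $p=2$ for fermions,
\beq\label{eq:unit}
\varrho\,dM^2\geq\frac{g_\chi m^2}{4\pi^2}\,\frac{y^{2p}}{\sqrt{1+y^2}}\,|F|^2\,dy\ .
\eeq

The variable $w=\sqrt{1-t/4m^2}$ maps the cut plane to ${\rm Re}\,w>0$. It sends $t=0$ to $w=1$, the poles to $w=b_i$, and the cut to $w=\pm iy$. By (A1), the function
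\beq
h(w)=w^p\,(1+w)^{1/2}\,F\prod_i\frac{w-b_i}{w+b_i}
\eeq
is analytic and polynomially bounded in the half-plane. Define $U=g_\chi m^2|h|^2/8\pi$ and the probability measure $d\nu=\frac2\pi\frac{dy}{1+y^2}$ on $y>0$. The product has unit modulus on the cut, so~(\ref{eq:sigma}) and~(\ref{eq:unit}) become
\beq\label{eq:U}
U(1)=g_\chi m^2B^2\sigma_n\ ,\qquad U(iy)\,d\nu\leq\varrho\,dM^2\ .
\eeq

For large enough $n$, the function $h/(1+w)^n$ is bounded, so the logarithm of its modulus lies below its Poisson integral. The function $\ln|1+w|$ equals its own Poisson integral. Since $F$ is real-analytic, $U(iy)=U(-iy)$, and we obtain
\beq\label{eq:poisson}
\ln U(1)\leq\int d\nu\,\ln U(iy)\ .
\eeq

We split this integral at $M=M_0$. The upper part has measure $\epsilon$, as given in~(\ref{eq:RB}). On the lower part, Jensen's inequality and~(\ref{eq:U}) give
\beq
\int_{M<M_0}d\nu\,\ln U\leq(1-\epsilon)\ln\frac{G^2}{1-\epsilon}\ .
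\eeq
On the upper part we apply Jensen's inequality to $UK$, where $K=(1+M^2/\Lambda^2)^{-5}$, and use (A2):
\beq
\int_{M>M_0}d\nu\,\ln U\leq\epsilon\ln\frac1\epsilon-\int d\nu\,\ln K=\epsilon\ln\frac1\epsilon+10\,{\rm arcsinh}\frac{2m}{\Lambda}\ .
\eeq
The last step uses $\int d\nu\ln(a^2+b^2y^2)=2\ln(a+b)$. Adding the two parts and using ${\rm arcsinh}\,x\leq x$ gives $U(1)\leq RG^2$, which is~(\ref{eq:main}).

\section{Production from Pions}
\label{app:pion}

In this appendix we derive~(\ref{eq:taupi}). The electromagnetic processes $\pi\gamma\to\pi\phi$ and $\pi^+\pi^-\to\gamma\phi$ were computed in~\cite{Ibe}. We use the purely strong process, which carries no factor of $\alpha$. We take $m_\pi=138\MeV$ and $f_\pi=92.2\MeV$, and neglect their temperature dependence. Invariants are measured in units of $m_\pi^2$, so that $M^2\leq0.0473$.

\subsection{Amplitude}

With $\zeta=\Phi/m_G$, the leading chiral Lagrangian is~\cite{LS,CDW}
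\beq
{\cal L}=\frac{f_\pi^2}{4}(1+2\zeta)\,{\rm tr}\,\partial_\mu U\partial^\mu U^\dagger+\frac{f_\pi^2m_\pi^2}{4}(1+3\zeta)\,{\rm tr}\,(U+U^\dagger)\ ,\qquad U=e^{i\vec\pi\cdot\vec\tau/f_\pi}\ .
\eeq
After rescaling $\vec\pi\to(1-\zeta)\vec\pi$, the interactions for an external $\zeta$ of momentum $k^\mu$ are
\beq
-\frac{1+M^2}{2}\,m_\pi^2\,\zeta\vec\pi^2-\frac{1-2\zeta}{6f_\pi^2}(\vec\pi\times\partial\vec\pi)^2+\frac{(1-\zeta)m_\pi^2}{24f_\pi^2}(\vec\pi^2)^2\ .
\eeq
Take the pion momenta to be incoming, with $\sum_ip_i=k$. Define $s=(p_1+p_2)^2$, $s'=(p_3+p_4)^2$, $D_i=(p_i-k)^2-1$ and $c=1+M^2$, together with $S=D_1^{-1}+D_2^{-1}$ and $S'=D_3^{-1}+D_4^{-1}$.

We quote amplitudes in units of $m_\pi^2/(f_\pi^2m_G)$. The coefficient of $\delta^{ab}\delta^{cd}$ receives $-(s+s')+(M^2+7)/3$ from the contact vertex. Emission from leg 1 or 2 adds $c\,[(s'-1)/D_i-1/3]$, and emission from leg 3 or 4 adds the same with $s'\to s$. The total is
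\beq
A_s=-(s+s'-1+M^2)+c\left[(s'-1)S+(s-1)S'\right] .
\eeq
As checks, the contact term at $k=0$ is the derivative of the Weinberg amplitude $(s-m_\pi^2e^\zeta)e^{-2\zeta}/f_\pi^2$ with respect to $\zeta$, and $A_s$ vanishes for a soft pion in the chiral limit.

The six pair invariants sum to $8+M^2$, and the three that omit pion $i$ sum to $D_i+4$. It follows that $A_s+A_t+A_u=-1+c(S+S')$. The isospin amplitudes ${\cal M}_0=3A_s+A_t+A_u$ and ${\cal M}_2=A_t+A_u$ are then
\begin{align}
-{\cal M}_0&=2(s+s')-1+2M^2-c\left[(2s'-1)S+(2s-1)S'\right] ,\\
{\cal M}_2&=s+s'-2+M^2-c\left[(s'-2)S+(s-2)S'\right] .
\end{align}

We next average over the orientation of each pion pair in its rest frame, denoted by a bar. Let $\Delta=s-s'$ and $\lambda=(\Delta-M^2)^2-4s'M^2$. Let $\beta=\sqrt{1-4/s}$ and $\beta'=\sqrt{1-4/s'}$ be the pion velocities, and $\ell(v)={\rm artanh}(v)/v$. Then
\beq
\bar S=-\frac{4}{\Delta-M^2}\,\ell\!\left(\frac{\beta\sqrt\lambda}{\Delta-M^2}\right) ,\qquad\bar S'=\frac{4}{\Delta+M^2}\,\ell\!\left(\frac{\beta'\sqrt\lambda}{\Delta+M^2}\right) .
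\eeq
The function $\ell$ is increasing and obeys $\ell(v)\leq1+v^2/[3(1-v^2)]$. Hence $-\bar S\geq\bar S'$ and $\Delta\bar S'\leq(s'+8)/3$.

We keep only the region $4\leq s'\leq9$, $16\leq s\leq25$. There $M^2(s'+5)<1$, and the inequalities above give $\bar{\cal M}_2\geq u$ and $-\bar{\cal M}_0\geq2u+3$, with $u=s+\frac23s'-5$. Dropping $I=1$ and using $\overline{|{\cal M}|^2}\geq|\bar{\cal M}|^2$, the sum over charges obeys
\beq
\sum\overline{|{\cal M}|^2}\geq(2u+3)^2+5u^2\geq V^2\ ,\qquad V\equiv3s+2s'-13\ .
\eeq

\subsection{Rate}

The relaxation rate is $\Gamma=(1-e^{-\omega/T})\Gamma^>$, where $\Gamma^>$ is the absorption rate. Dropping Bose enhancement and using Boltzmann distributions both lower $\Gamma^>$. If $P'$ is the momentum of the absorbing pair and $E'$ its energy,
\beq
\Gamma^>\geq\frac{1}{2\omega}\,\frac14\int\frac{d^4P'}{(2\pi)^4}\,\frac{\beta\beta'}{(8\pi)^2}\,\frac{m_\pi^4V^2}{f_\pi^4m_G^2}\,e^{-E'/T}\ ,\qquad d^4P'=\frac{\pi m_\pi^4}{2k}\,dE'\,ds\,ds'\ .
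\eeq
On our region $\Delta\geq7$, and the lower limit of $E'$ satisfies
\beq
E'_{\min}=\frac{m_\pi^2(\Delta-M^2)}{2(\omega+k)}+\frac{2ks'}{\Delta-M^2+\sqrt\lambda}\leq\frac{m_\pi^2\Delta}{4k}+1.02\,\frac{ks'}{\Delta}\ .
\eeq
The upper limit is larger by $k\sqrt\lambda/M^2>140k$ and has no effect at the momenta that contribute. With $x=k/T$ and $z=m_\pi/T$,
\beq\label{eq:rateint}
\omega\Gamma^>\geq\frac{C}{x}\int ds\,ds'\,\beta\beta'V^2\exp\left(-1.02\,\frac{xs'}{\Delta}-\frac{z^2\Delta}{4x}\right) ,
\eeq
where $C=m_\pi^8/(2^{14}\pi^5f_\pi^4m_G^2)=5.06\times10^{-4}\MeV^2$.

We use $\beta\geq\sqrt3/2$ and apply Jensen's inequality to the exponential, with weight $\beta'V^2$. The required averages over $s\in[16,25]$ are
\begin{align}
[V^2]&=4s'^2+194s'+2413\ ,\nonumber\\
[\Delta V^2]&=-4s'^3-112s'^2+1645s'+51430.75\ ,\\
[s'V^2/\Delta]&\leq s'\left\{106.5+21s'+\tfrac19(5s'-13)^2\ln\tfrac{16}{7}\right\} .\nonumber
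\end{align}
The moments $I_n=\int_4^9ds'\,\beta's'^n$ follow from
\beq
I_0=\sqrt{45}-2\ln\frac{7+\sqrt{45}}{2}\ ,\qquad(n+2)I_{n+1}=(4n+2)I_n+9^{n-1}45^{3/2}\ ,
\eeq
which give $I_{0,1,2,3}=2.8585,\ 19.629,\ 139.88,\ 1028.9$. The three averages therefore integrate to $1.1265\times10^4$, $1.5952\times10^5$ and at most $6.03\times10^3$. The total weight is $8.78\times10^4$, the mean of $\Delta/4$ is $3.540$, and the mean of $1.02\,s'/\Delta$ is below $0.55$.

Since $\Gamma\feq=\Gamma^>e^{-\omega/T}$ and $\omega/T\leq x+0.024z^2/x$, a valid lower bound $\Gamma_0$ is defined by
\beq
\omega\Gamma_0\feq=\frac{44\MeV^2}{x}\,\exp\left(-1.55x-\frac{3.57z^2}{x}\right) .
\eeq
Its integral over momentum is $(44\MeV^2/T)\,\bar h\,\rho_1$. Because $(1-e^{-y})/y$ is decreasing, it also obeys $\Gamma_0\leq(44\MeV^2/T)\,h_{\max}$. The two functions are
\beq
\bar h=0.709\,z^2K_2(4.705z)\ ,\qquad h_{\max}=\max_x\,\frac{1-e^{-x}}{x^2}\,e^{-0.55x-3.54z^2/x}\ .
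\eeq
Between $T=100$ and 60~MeV they take the values
\begin{center}
\begin{tabular}{lccccc}
\toprule
$z$ & 1.38 & 1.61 & 1.84 & 2.07 & 2.30\\
\midrule
$10^4\,\bar h$ & 13.2 & 5.42 & 2.18 & 0.864 & 0.337\\
$10^4\,h_{\max}$ & 25.6 & 9.70 & 3.81 & 1.55 & 0.644\\
$\bar h/h_{\max}$ & 0.51 & 0.56 & 0.57 & 0.56 & 0.52\\
\bottomrule
\end{tabular}
\end{center}
The ratio stays above $\frac12$, so~(\ref{eq:minor}) holds with $\eta=\frac12$ and $\gamma=88\MeV^2\,\bar h/T$.

Finally, $g_*\leq18.2$ in this interval~\cite{Borsanyi}, allowing for $\rho_D\leq\rho_1/2$. Hence $H\leq h_0T^2$ with $h_0=5.8\times10^{-22}\MeV^{-1}$. Simpson's rule on the table gives $\int dz\,z^2\bar h=8.6\times10^{-4}$. Using $H\,dt\geq-d\ln T$,
\beq
\tau\geq G^2\,\frac{88\MeV^2}{h_0m_\pi^3}\int_{1.38}^{2.30}dz\,z^2\bar h\approx5.0\times10^{13}\,G^2\ .
\eeq
The heat lost to the dark sector shifts $T$ by less than 1\% before the bound saturates. To cover this, we round the coefficient down to $4.4\times10^{13}$ in~(\ref{eq:taupi}).

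\section{Production from Gluons}
\label{app:gluon}

Here we derive~(\ref{eq:taug}), assuming that the operator~(\ref{eq:portal}) is local up to $T_R$. We use temperatures between $T_R$ and $T_R/4$. There $M/T\leq0.2$ and we neglect $M$, as well as thermal masses, which enter at higher order in $\alpha_s$.

For the coupling $(\alpha_s/8\pi\Lambda_g)\,\phi\,G^a_{\mu\nu}G^{a\mu\nu}$, the squared amplitude for $g\phi\to gg$, summed over all spins and colors, is~\cite{Dawson}
\beq
\sum|{\cal M}|^2=\frac{24\alpha_s^3}{\pi\Lambda_g^2}\,\frac{s^4+t^4+u^4}{stu}\ .
\eeq
In our case $\Lambda_g=m_G/9$. The last factor equals $2s(1-r)^2/r$ with $r=tu/s^2\leq\frac14$, so it is at least $9s/2$. Using this minimum at all angles removes any dependence on the forward singularity. The angular average of $s$ is $2kp$ for an initial gluon of momentum $p$, and therefore
\beq
\Gamma^>\geq\frac{1}{2k}\int\frac{d^3p}{(2\pi)^32p}\,e^{-p/T}\,\frac{1}{16\pi}\,\frac{8748\,\alpha_s^3}{\pi m_G^2}\,2kp=\frac{2187}{8\pi^4}\,\frac{\alpha_s^3T^3}{m_G^2}\equiv\gamma\ .
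\eeq
The choice $\Gamma_0=(1-e^{-k/T})\gamma$ satisfies~(\ref{eq:minor}) with $\eta=90/\pi^4>0.92$. With $g_*\leq106.75$ we have $H\leq1.41\times10^{-18}\,T^2/{\rm GeV}$. Holding $\alpha_s$ at its smallest value in the interval gives $\tau\geq\frac34G^2\gamma(T_R)/H(T_R)$, which is~(\ref{eq:taug}). For $T_R=100\GeV$, we use $\alpha_s(2\pi T_R)\geq0.09$.

\end{document}
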